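# A short proof of Heath-Brown's theorem on rational points on conics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heath-Brown proved an asymptotic formula, uniform in the coefficients, for the number of rational points of bounded height on a conic. We give a short, self-contained proof. The integer zeros of an isotropic ternary form generate a lattice on which the form is a multiple of $x_1x_3-nx_2^2$, and this supplies all the parametrisations at once. After reducing one definite binary form, we count points by comparing sums with integrals. The error term also improves: Heath-Brown's exponent $1/4$ may be replaced by any exponent in $[0,1/2)$, his factor $\log B$ disappears, and sharp cut-offs are allowed.

## 1. Introduction

### Notation

Let $q(x)=\frac12x^TQx$, with $Q$ symmetric, be a ternary quadratic form with integer coefficients and a non-trivial rational zero. Put $\langle x,y\rangle=x^TQy$ and $\Delta=\frac12\det Q$, and assume $\Delta>0$. Let $\|x\|$ be the Euclidean norm, and set
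$$\|q\|=\Big(\sum_{i,j}Q_{ij}^2\Big)^{1/2},\qquad \rho=\|q\|^3/\Delta\ge1 .$$
Let $z_0$ be a shortest non-zero integer zero of $q$. The functions $\mu,\omega,\tau$ have their usual arithmetic meanings.

A *weight* is a Lipschitz function on $\mathbb R^3$ supported in $[-1,1]^3$, or the indicator function of that cube. An example is $w_0(x)=\exp(-1/(1-\|x\|^2))$ for $\|x\|<1$, extended by zero. For a weight $w$ and a set $\mathcal C$ of primitive zeros of $q$, put
$$N(B,w;\mathcal C)=\sum_{x\in\mathcal C}w(x/B).$$
We write $N(B,w)$ when $\mathcal C$ consists of all primitive zeros. With $K_T(t)=T\max(1-T|t|,0)$, the local densities are
$$\sigma_\infty(w)=\lim_{T\to\infty}\int_{\mathbb R^3} w(y)K_T(q(y))\,dy,\qquad 
\sigma_p(q)=\lim_{r\to\infty}\frac{\#\{x \bmod p^r: p^r\mid q(x)\}}{p^{2r}} .$$
The singular series is $\mathfrak S=\prod_p(1-p^{-1})\sigma_p(q)$. Its factors are the densities of primitive solutions.

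Let $J(x)=x_1x_3-x_2^2$. A *parametrisation* is an integer $3\times3$ matrix $M$ such that $\det M$ is a positive divisor of $\Delta$ and $q(Mx)=DJ(x)$ for some integer $D$. Taking determinants gives
$$D^3=\Delta(\det M)^2,\qquad\text{so}\qquad \Delta^{1/3}\le D\le\Delta. \tag{1}$$
The *class* of $M$ is the set of primitive zeros of $q$ in $M\mathbb Z^3$. Put
$$F(u,v)=M(u^2,uv,v^2)^T,\qquad \kappa=\kappa(M)=\frac6{\pi^2}\prod_p\Big(1-\frac{j_p}{p+1}\Big),$$
where $j_p$ is the number of points of $\mathbb P^1(\mathbb F_p)$ at which the vector $F$ vanishes modulo $p$. In a non-empty class, let $z_1$ be a shortest element and $z_2$ a shortest element other than $\pm z_1$.

### Previous results

For fixed $q$, the asymptotic $N(B,w)\sim\frac12\sigma_\infty(w)\mathfrak S B$ is a case of the Manin–Peyre conjecture [3, 7]. Heath-Brown [4] derived it by the circle method. For the sharp cut-off, Sofos [8] obtained the uniform error term $O(\|q\|^5B^{1/2}\log B)$.

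The best dependence on $q$ that I know of is due to Heath-Brown [5], whose results I number as in the arXiv version. He takes $q$ primitive and $w$ smooth with support in the unit ball. His Theorem 1 partitions the primitive zeros into at most $\tau(\Delta)$ classes. His main results, Theorems 5 and 6, state that each class $\mathcal C$ satisfies
$$N(B,w;\mathcal C)=\frac{\kappa}{2}\sqrt{\frac\Delta D}\,B\left\{\sigma_\infty(w)+O_w\!\left(4^{\omega(\Delta)}\sigma_\infty(w_0)\,E\Big(\frac{B}{\|z_2\|}\Big)\right)\right\}+O_w(1), \tag{2}$$
and that
$$N(B,w)=\frac{\mathfrak S}{2}\,B\left\{\sigma_\infty(w)+O_w\!\left(4^{\omega(\Delta)}\sigma_\infty(w_0)\,E\Big(\frac{B\|z_0\|}{\|q\|^2}\Big)\right)\right\}+O_w(\tau(\Delta)), \tag{3}$$
with
$$E(t)=\rho\,t^{-1/4}\log B .$$
This work is a key input in Heath-Brown and Loughran's treatment of quintic del Pezzo surfaces [6]. I know of no proof other than the original one.

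### What is new

**Theorem 1.** *The integer zeros of $q$ generate a lattice $L=A\mathbb Z^3$, where the matrix $A$ can be chosen so that*
$$q(Ax)=m(x_1x_3-nx_2^2).$$
*Here $m$, $n$ and $k=m/\det A$ are positive integers, and $\Delta=mnk^2$.*

*For each positive divisor $d$ of $n$, the matrix $M_d=A\operatorname{diag}(d,1,n/d)$ is a parametrisation with $D=mn$ and $j_p=\mathbf 1_{p\mid d}+\mathbf 1_{p\mid n/d}$. The classes of the $M_d$ are non-empty and partition the primitive zeros of $q$.*

Put $\eta(t)=t^{-1/2}\log(1+t^{1/2})$. This function is decreasing. For all $t>0$ it satisfies $\eta(t)\le t^{-1/4}$, and $\eta(t)\ll_\theta t^{-\theta}$ whenever $0\le\theta<1/2$.

**Theorem 2.** *Let $w$ be a weight and let $B>0$. Formula (2) holds for every parametrisation with non-empty class, and formula (3) holds, with*
$$E(t)=\rho^{1/2}\eta(t).$$
*In (3) one may even take $E(t)=\rho^{1/2}\eta(\rho^{1/2}t)$. Moreover*
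$$\mathfrak S=\frac{6k}{\pi^2}\prod_{p^\nu\| n}\Big(1+\nu\,\frac{p-1}{p+1}\Big). \tag{4}$$

For $B\ge2$ this contains Heath-Brown's Theorems 5 and 6. The degenerate range $B<2$ and the supplementary clauses of his Theorem 1 are covered in §6.

The proof in [5] uses four auxiliary theorems and thirteen lemmas. Its main stages are replaced as follows.

| In [5] | Here |
|---|---|
| Local classification of ternary forms, then induction on exponents and primes | Splitting one hyperbolic plane off $L$ |
| Reduction of $3\times3$ matrices under the automorphisms of $J$, and case-by-case estimates for $\sigma_\infty$ | One two-sided inequality (Lemma 3) |
| Poisson summation, derivative bounds and several ranges of $B$ | One comparison of a sum with an integral (Lemma 5) |
| Leading constant in (3) taken from the circle method | Direct computation |

The classes, the sieve by local lattice conditions and the formula in Lemma 4 are Heath-Brown's. Elementary lattice-point counting in the style of Davenport [2] was applied to conics by Sofos [8]. Lemma 3 uses Hermite's majorant. The idea of improving a parametrisation by reducing a definite binary form appears in Cremona and Rusin [1]. No result from these papers is assumed below.

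## 2. The lattice generated by the zeros

Over $\mathbb Q$ or $\mathbb Q_p$, non-proportional zeros $z,z'$ satisfy $\langle z,z'\rangle\ne0$, since otherwise $q$ would vanish on a plane. If $z$ is a zero, then so is
$$P_z(y)=\langle y,z\rangle y-q(y)z$$
for every $y$. When $\langle y,z\rangle\neq0$, the vectors $z,P_z(y)$ span the same plane as $z,y$. Hence there are infinitely many pairwise non-proportional integer zeros, and $L$ has rank $3$.

We need weak approximation on the conic, in the following form.

**Lemma 1.** *Let $S$ be a finite set of primes and let $r\ge1$. For each $p\in S$ let $z_p\in\mathbb Z_p^3$ be a primitive zero. Then some primitive zero $a\in\mathbb Z^3$ is congruent modulo $p^r$ to a unit multiple of $z_p$ for every $p\in S$.*

*Proof.* We may assume $S\neq\emptyset$. Choose a non-zero integer zero $z$ proportional to none of the $z_p$, so that $t_p=\langle z_p,z\rangle\ne0$. By the Chinese remainder theorem there is $y\in\mathbb Z^3$ with $y\equiv z_p\pmod{p^rt_p\mathbb Z_p^3}$ for all $p\in S$. Then
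$$P_z(y)\equiv P_z(z_p)=t_pz_p \pmod{p^rt_p\mathbb Z_p^3}.$$
Divide $P_z(y)$ by the greatest common divisor of its coordinates. ∎

**Proof of Theorem 1.**

*Step 1: the normal form.* Let $m>0$ be the greatest common divisor of the numbers $\langle z,z'\rangle$, where $z,z'$ run over the primitive zeros. These zeros generate $L$, so $m$ divides $\langle x,y\rangle$ and $q(x)$ for all $x,y\in L$.

We claim that some primitive zero $a$ satisfies $\langle a,L\rangle=m\mathbb Z$. Let $S$ be the set of primes dividing the determinant of the integral bilinear form $\langle\ ,\ \rangle/m$ on $L$. For each $p\in S$, the definition of $m$ gives primitive zeros $z_p,z_p'$ with $pm\nmid\langle z_p,z_p'\rangle$. Lemma 1, with $r$ large, gives a primitive zero $a$ such that $pm\nmid\langle a,z_p'\rangle$ for all $p\in S$. For $p\notin S$ the form $\langle\ ,\ \rangle/m$ is non-degenerate on $L/pL$, and $a\notin pL$. So $\langle a,L\rangle\not\subseteq pm\mathbb Z$ for these primes too, and the claim follows.

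Choose $y\in L$ with $\langle a,y\rangle=m$, and put $c=y-(q(y)/m)a\in L$. Then $q(c)=0$ and $\langle a,c\rangle=m$. For every $x\in L$, the vector
$$x-\frac{\langle x,c\rangle}{m}\,a-\frac{\langle x,a\rangle}{m}\,c$$
lies in the rank-one lattice $L\cap\{a,c\}^\perp=\mathbb Zb$. Thus $a,b,c$ is a basis of $L$. Let $A=(a\,|\,b\,|\,c)$, choosing the sign of $b$ so that $\det A>0$. Then
$$q(Ax)=mJ_n(x),\qquad J_n(x)=x_1x_3-nx_2^2,\qquad n=-q(b)/m\in\mathbb Z .$$
Taking determinants gives $\Delta(\det A)^2=m^3n$. Hence $n>0$ and $\Delta=mnk^2$.

*Step 2: $k$ is an integer.* Extend $a$ to a basis $a,a',a''$ of $\mathbb Z^3$. Write $sa'+ta''=A(\xi_1,\xi_2,\xi_3)^T$, where the $\xi_i$ are rational linear forms in $s,t$. The pair $\xi_2,\xi_3$ has determinant $\pm1/\det A$. For integers $s,t$, the vector
$$P_a(sa'+ta'')=A\,(mn\xi_2^2,\ m\xi_2\xi_3,\ m\xi_3^2)^T$$
is an integer zero, so it lies in $L$. The binary quadratic form $m\xi_2\xi_3$ therefore takes integer values, and so has integer coefficients. Its discriminant is $k^2$. Since $k$ is rational, it is an integer.

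*Step 3: the classes.* Let $n=de$. We have $q(M_dx)=mnJ(x)$ and $\det M_d=\Delta/k^3$, so $M_d$ is a parametrisation. Since $L$ contains every integer zero of $q$, each integer zero $y$ of $J_n$ satisfies
$$p\mid Ay\iff p\mid y. \tag{5}$$
Thus $A$ maps the primitive zeros of $J_n$ bijectively to those of $q$. Also $Ay\in M_d\mathbb Z^3$ if and only if $d\mid y_1$ and $e\mid y_3$.

Let $y$ be a primitive zero of $J_n$. Since $n\mid y_1y_3$, some factorisation $n=de$ has $d\mid y_1$ and $e\mid y_3$. It is unique, because at each prime $p$ one of the following applies:

- if $p\nmid y_1$, then $p\nmid d$;
- if $p\nmid y_3$, then $p\nmid e$;
- if $p\nmid y_2$, then $\operatorname{ord}_p(y_1y_3)=\operatorname{ord}_pn$, so $\operatorname{ord}_pd=\operatorname{ord}_py_1$.

This proves the partition. The class of $M_d$ contains $A(d,1,e)^T$. Finally, by (5), $j_p$ counts the zeros of $(du^2,uv,ev^2)$ in $\mathbb P^1(\mathbb F_p)$. These are $(1:0)$ if $p\mid d$, and $(0:1)$ if $p\mid e$. ∎

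## 3. Four lemmas

In §§3–4, $M$ is any parametrisation with non-empty class $\mathcal C$.

**Lemma 2.** *We have $j_p\le2$ for all $p$, $j_p=0$ if $p\nmid\Delta$, and $j_p=1$ if $p\,\|\,\Delta$. In particular $\kappa\gg(3/4)^{\omega(\Delta)}$.*

*Proof.* Since $\mathcal C\neq\emptyset$, some coordinate of $F$ is a non-zero quadratic form modulo $p$. Hence $j_p\le2$. If $p\nmid\Delta$, then $M$ is invertible modulo $p$, and $j_p=0$.

If $p\,\|\,\Delta$, then (1) and $\det M\mid\Delta$ force $p\,\|\det M$ and $p\,\|\,D$. The kernel of $M$ modulo $p$ is then a line, spanned by $t\in\mathbb Z^3$, say. From $p^2\mid q(Mt)=DJ(t)$ we get $p\mid J(t)$. So $t$ is proportional modulo $p$ to $(u^2,uv,v^2)$ for exactly one $(u:v)$, and $j_p=1$.

The bound for $\kappa$ holds because $1-2/(p+1)\ge3/4$ for $p\ge7$. ∎

Thus $\kappa$ has exactly the form stated in [5, Theorem 5], with $\Delta_i$ there equal to the product of the primes having $j_p=i$.

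**Lemma 3.** *There is a real positive definite form $h(u,v)=\alpha u^2+\beta uv+\gamma v^2$, with $\alpha\gamma-\beta^2/4=1$, such that on $\mathbb R^2$*
$$\frac{2}{\|q\|}\sqrt{\frac\Delta D}\;\|F\|\le h\le\sqrt{\frac{\|q\|}D}\;\|F\|. \tag{6}$$

*Proof.* The matrix $Q$ is indefinite with positive determinant, so its eigenvalues are $\lambda_1,-\lambda_2,-\lambda_3$ with all $\lambda_i>0$. Since $\lambda_1\lambda_2\lambda_3=2\Delta$ and $\sum\lambda_i^2=\|q\|^2$, we have
$$4\Delta/\|q\|^2\le\lambda_i\le\|q\|.$$
Let $e_1,e_2,e_3$ be corresponding orthonormal eigenvectors. Put $y_i=e_i^TF(u,v)$ and $h=\sqrt{2\lambda_1/D}\;y_1$. Since $q(F)=0$,
$$Dh^2=2\lambda_1y_1^2=\lambda_1y_1^2+\lambda_2y_2^2+\lambda_3y_3^2,$$
which gives (6) for $|h|$.

Let $Q_J$ be the matrix of $J$. From $M^TQM=DQ_J$ we get $MQ_J^{-1}M^T=DQ^{-1}$. As $(\alpha,\beta,\gamma)=\sqrt{2\lambda_1/D}\;e_1^TM$, it follows that
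$$2\alpha\gamma-\tfrac12\beta^2=(\alpha,\beta,\gamma)\,Q_J^{-1}(\alpha,\beta,\gamma)^T=2\lambda_1e_1^TQ^{-1}e_1=2 .$$
So $h$ is definite with determinant $1$. Choose the sign of $e_1$ to make it positive. ∎

**Lemma 4.** *The limit $\sigma_\infty(w)$ exists, and*
$$\int_{\mathbb R^2}\big(w(F)+w(-F)\big)\,du\,dv=\sqrt{\Delta/D}\;\sigma_\infty(w).$$
*This holds for any real matrix $M$ with $q(Mx)=DJ(x)$ and $D>0$.*

*Proof.* Write $x=(s+R\cos\theta,\ R\sin\theta,\ s-R\cos\theta)$ with $R>0$, and put $t=J(x)=s^2-R^2$. The volume element is $dx=2R\,dR\,d\theta\,ds=dt\,d\theta\,ds$. Hence
$$\int w(y)K_T(q(y))\,dy=|\det M|\int K_T(Dt)G(t)\,dt,\qquad G(t)=\int_{s^2>t}\int_0^{2\pi}w(Mx)\,d\theta\,ds .$$
The function $G$ is bounded. It is continuous at $0$ by dominated convergence, since each ray from the origin contains at most one discontinuity of $w$. Therefore
$$\sigma_\infty(w)=|\det M|\,G(0)/D=\sqrt{D/\Delta}\;G(0).$$

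For $t=0$ and $s>0$ we have $x=(u^2,uv,v^2)$, where $(u,v)=\sqrt{2s}\,(\cos\frac\theta2,\sin\frac\theta2)$ runs over a half-plane and $d\theta\,ds=2\,du\,dv$. Since $F$ is even, the range $s>0$ contributes $\int_{\mathbb R^2}w(F)$ to $G(0)$. By the symmetry $x\mapsto-x$, the range $s<0$ contributes $\int_{\mathbb R^2}w(-F)$. ∎

The ellipse $h\le\sqrt{\Delta/D}/\|q\|$ has area $\pi\sqrt{\Delta/D}/\|q\|$, and on it $\|F\|\le\frac12$ by (6). So Lemma 4 gives
$$\sigma_\infty(w_0)\gg1/\|q\|. \tag{7}$$

The next lemma omits the line $v=0$ from the sum. This makes the error summable over $\ell$, so that the Möbius inversion in §4 needs no truncation.

**Lemma 5.** *Let $0<V\le U$. Let $f:\mathbb R^2\to\mathbb R$ be measurable, vanish outside $[-U,U]\times[-V,V]$, and have total variation at most $W$ on every line. If $\ell$ is a positive integer and $\Lambda\subseteq\ell\mathbb Z^2$ is a lattice of rank $2$, then*
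$$\sum_{(u,v)\in\Lambda,\ v\ne0}f(u,v)=\frac1{\det\Lambda}\int_{\mathbb R^2}f+O\Big(W\min\Big\{\frac U\ell,\frac{UV}{\ell^2}\Big\}\Big).$$

*Proof.* Note that $|f|\le W$. If $\ell>V$, the sum is empty and the integral term is at most $4WUV/\ell^2$ in absolute value, as required.

Let $\ell\le V$. Write $\Lambda=\{(as+bt,\,ct):s,t\in\mathbb Z\}$ with $a,c\ge\ell$, so that $\det\Lambda=ac$. If $\phi$ has compact support and variation at most $W$, then comparing each term with the mean of $\phi$ on the following interval gives
$$\Big|\sum_{s\in\mathbb Z}\phi(x_0+as)-\frac1a\int\phi\,\Big|\le W .$$
Apply this to the sum over $s$, for each of the at most $2V/c$ relevant values $t\neq0$. With error at most $2WV/c$, our sum becomes
$$\frac1a\int_{-U}^U\sum_{t\ne0}f(u,ct)\,du .$$
By the same inequality, the inner sum differs from $c^{-1}\int f(u,v)\,dv$ by at most $2W$. The total error is at most $2WV/c+4WU/a\le6WU/\ell$. ∎

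## 4. Counting one class

The primitive zeros of $J$ are $\pm(u^2,uv,v^2)$ with $\gcd(u,v)=1$. The sign is unique, and $(u,v)$ is unique up to sign. Hence
$$N(B,w;\mathcal C)=\sum_{\substack{(u,v)\in\mathbb Z^2\\ F(u,v)\text{ primitive}}}f(u,v),\qquad f=\tfrac12\big(w(F/B)+w(-F/B)\big). \tag{8}$$
By Lemma 4 and homogeneity,
$$\int_{\mathbb R^2} f=\tfrac12\sqrt{\Delta/D}\;\sigma_\infty(w)B. \tag{9}$$

**The variation of $f$.** Along any line the coordinates of $F/B$ are polynomials of degree at most $2$. So the line splits into at most four intervals on each of which all three coordinates are monotone. On each of these, the part mapped into $[-1,1]^3$ is an interval, on which $F/B$ traces a path of length at most $6$. Thus $f$ has variation $O_w(1)$ on every line.

**The support of $f$.** An $\mathrm{SL}_2(\mathbb Z)$ substitution in $(u,v)$ preserves (6), (8), (9) and the numbers $j_p$. We may therefore assume that $h$ is reduced: $|\beta|\le\alpha\le\gamma$, and hence $\alpha\gamma\le4/3$. Completing the square gives
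$$u^2\le\gamma h(u,v),\qquad v^2\le\alpha h(u,v).$$
Put
$$Y=2B\sqrt{\|q\|/D},\qquad U=\sqrt{\gamma Y},\qquad V=\sqrt{\alpha Y}.$$
Where $f\ne0$ we have $\|F\|\le2B$, so $h\le Y$ by (6). Thus $f$ vanishes outside $[-U,U]\times[-V,V]$. Moreover $V\le U$ and $UV\le2Y$.

**The sieve.** For each prime $p$, the $j_p$ zeros of $F$ in $\mathbb P^1(\mathbb F_p)$ define sublattices $\Gamma_{p,i}\subset\mathbb Z^2$ of index $p$. A primitive pair $(u,v)$ lies in at most one of these for each $p$. The vector $F(u,v)$ is primitive exactly when $(u,v)$ is primitive and lies in no $\Gamma_{p,i}$. So on $\mathbb Z^2\setminus\{0\}$,
$$\mathbf 1_{F\text{ primitive}}=\sum_{\ell\ge1}\mu(\ell)\mathbf 1_{\ell\mathbb Z^2}\prod_{p\mid\Delta}\Big(1-\sum_{i=1}^{j_p}\mathbf 1_{\Gamma_{p,i}}\Big)=\sum_{\ell\ge1}\sum_\Gamma\mu(\ell)\mu(\det\Gamma)\,\mathbf 1_{\Gamma\cap\ell\mathbb Z^2}.$$
Here $\Gamma$ runs over the intersections formed by choosing at most one $\Gamma_{p,i}$ for each $p$. By Lemma 2 there are at most $3^{\omega(\Delta)}$ of them.

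The only terms of (8) with $v=0$ are $(\pm1,0)$, and these contribute $O_w(1)$. For the other terms, insert the identity above and apply Lemma 5 to each $\Gamma\cap\ell\mathbb Z^2$. By the Chinese remainder theorem, and since $p\mathbb Z^2\subset\Gamma_{p,i}$, the coefficient of $\int f$ is
$$\sum_{\ell,\Gamma}\frac{\mu(\ell)\mu(\det\Gamma)}{\det(\Gamma\cap\ell\mathbb Z^2)}=\prod_p\Big(1-\frac{j_p}p-\frac{1-j_p}{p^2}\Big)=\prod_p\Big(1-\frac1{p^2}\Big)\Big(1-\frac{j_p}{p+1}\Big)=\kappa .$$
For every $V>0$ we have $\sum_{\ell\ge1}\min(1/\ell,V/\ell^2)\ll\log(1+V)$. Therefore
$$N(B,w;\mathcal C)=\kappa\int f+O_w\big(1+3^{\omega(\Delta)}U\log(1+V)\big). \tag{10}$$

Now $U\log(1+V)\le2Y\eta(V^2)$, and $3^{\omega(\Delta)}\ll4^{\omega(\Delta)}\kappa$ by Lemma 2. By (7),
$$Y=\frac{2\rho^{1/2}}{\|q\|}\sqrt{\frac\Delta D}\,B\ll\rho^{1/2}\sigma_\infty(w_0)\sqrt{\frac\Delta D}\,B .$$
Together with (9) and (10), this gives
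$$N(B,w;\mathcal C)=\frac\kappa2\sqrt{\frac\Delta D}\,B\Big\{\sigma_\infty(w)+O_w\big(4^{\omega(\Delta)}\sigma_\infty(w_0)\rho^{1/2}\eta(V^2)\big)\Big\}+O_w(1). \tag{11}$$

**Two lower bounds for $V$.** First, $F(1,0)$ is a non-zero integer zero of $q$. So (6) gives
$$\alpha=h(1,0)\ge2\sqrt{\Delta/D}\;\|z_0\|/\|q\|. \tag{12}$$
Since $D\le\Delta$, it follows that
$$V^2=\alpha Y\ge\frac{B\|z_0\|}{\sqrt{\Delta\|q\|}}=\rho^{1/2}\,\frac{B\|z_0\|}{\|q\|^2}. \tag{13}$$

Second, letting $B\to\infty$ in (11) with $w=w_0$ shows that $\mathcal C$ is infinite, so $z_2$ exists. Since $z_1,z_2$ are not proportional, one of them is $\pm F(u,v)$ with $v\ne0$. Then
$$1\le v^2\le\alpha h(u,v)\le\alpha\sqrt{\|q\|/D}\;\|z_2\|,$$
so $V^2\ge B/\|z_2\|$. As $\eta$ is decreasing, (11) now gives (2) with $E(t)=\rho^{1/2}\eta(t)$.

## 5. Summing over the classes

Insert (13) into (11) and sum over the $\tau(n)\le\tau(\Delta)$ classes of Theorem 1. Each has $\sqrt{\Delta/D}=k$. We obtain (3) with $E(t)=\rho^{1/2}\eta(\rho^{1/2}t)$, and with $k\sum_{d\mid n}\kappa(M_d)$ in place of $\mathfrak S$.

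If $p^\nu\,\|\,n$, then the values of $j_p$ for $\operatorname{ord}_pd=0,\dots,\nu$ add up to $2\nu$. Hence
$$k\sum_{d\mid n}\kappa(M_d)=\frac{6k}{\pi^2}\prod_{p^\nu\|n}\Big(\nu+1-\frac{2\nu}{p+1}\Big),$$
which is the right side of (4). It remains to prove (4).

Give $\mathbb Z_p$ volume $1$, so that $\sigma_p(q)=\lim_r p^r\operatorname{vol}\{x\in\mathbb Z_p^3:p^r\mid q(x)\}$. By Lemma 1, the open submodule $A\mathbb Z_p^3$ contains every primitive zero in $\mathbb Z_p^3$, and hence every zero. Its complement is compact, so $\operatorname{ord}_pq$ is bounded there. For large $r$, all solutions of $p^r\mid q(x)$ therefore lie in $A\mathbb Z_p^3$. Substituting $x=Ay$ gives
$$\sigma_p(q)=\frac{|\det A|_p}{|m|_p}\,\sigma_p(J_n)=p^{\operatorname{ord}_pk}\,\sigma_p(J_n).$$

For non-zero $t\in\mathbb Z_p$, consider $p^r\operatorname{vol}\{(y_1,y_3):y_1y_3\equiv t \bmod p^r\}$. Each value $\operatorname{ord}_py_1=i\le\min(\operatorname{ord}_pt,r-1)$ contributes $1-1/p$. The remaining $y_1$ contribute $1$ if $p^r\mid t$, and $0$ otherwise. So this quantity is at most $1+\operatorname{ord}_pt$, and it equals $(1-1/p)(1+\operatorname{ord}_pt)$ for large $r$.

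Take $t=ny_2^2$, put $\nu=\operatorname{ord}_pn$, and integrate over $y_2$. Since $\int_{\mathbb Z_p}\operatorname{ord}_py\,dy=1/(p-1)$, dominated convergence gives
$$\Big(1-\frac1p\Big)\sigma_p(J_n)=\Big(1-\frac1p\Big)^2\Big(1+\nu+\frac2{p-1}\Big)=\Big(1-\frac1{p^2}\Big)\Big(1+\nu\,\frac{p-1}{p+1}\Big).$$
Multiplying over $p$ proves (4), and completes the proof of Theorem 2. ∎

## 6. Complements

**The range $B<2$.** Heath-Brown's factor $\log B$ vanishes at $B=1$. To recover his statements literally, we check that for $B<2$ both $N(B,w;\mathcal C)$ and the main term of (2) are $O_w(1)$. The first is clear. For the second, apply Lemma 4 to the real map given in the basis $e_1,e_2,e_3$ by
$$\Big(\frac{u^2+v^2}{\sqrt{\lambda_1}},\ \frac{u^2-v^2}{\sqrt{\lambda_2}},\ \frac{2uv}{\sqrt{\lambda_3}}\Big),$$
for which $D=2$. On the support of the integrand, the product of these coordinates is $O(1)$. In polar coordinates this says $R^2\ll\Delta^{1/6}|\sin4\theta|^{-1/3}$, which defines a region of area $O(\Delta^{1/6})$. Hence $\sigma_\infty(w)\ll_w\Delta^{-1/3}$. By (1), the main term of (2) is $O_w(B)$. Summing over the classes deals with (3).

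**The remaining clauses of [5, Theorem 1].** For the matrices $M_d$ we have $\Delta=k^2D$ and $D=k\det M_d$, so $\det M_d\mid D\mid\Delta$. If $\Delta$ is square-free, Lemma 2 gives $j_p=1$, and hence $p\mid n$, for each $p\mid\Delta$. There are then exactly $\tau(\Delta)$ classes.

If $q$ is primitive, the identity $(\det M_d)^2q(y)=DJ(\operatorname{adj}(M_d)y)$ gives $D\mid(\det M_d)^2$. Thus $k^2\mid D$ and $k^4\mid\Delta$. In particular, a prime $p$ divides $\Delta/\det M_d=k^3$ only if $p^4\mid\Delta$.

**The unweighted count.** Let $w$ be the indicator function of $[-1,1]^3$ and let $B\ge1$. By (12), $V^2\le U^2\ll Y/\alpha\ll\rho^{1/2}B$. Sum (10) over the classes and use $\tau(\Delta)3^{\omega(\Delta)}\ll\Delta^{1/4}$. This gives
$$N(B,w)=\tfrac12\sigma_\infty(w)\mathfrak SB+O\big(\|q\|^{3/4}B^{1/2}\log(2B\|q\|)\big)$$
with an absolute implied constant. For the maximum norm, this lowers the exponent $5$ in Sofos's theorem to $3/4+\varepsilon$.

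## References

1. J. E. Cremona and D. Rusin, *Efficient solution of rational conics*, Math. Comp. 72 (2003), 1417–1441.
2. H. Davenport, *On a principle of Lipschitz*, J. London Math. Soc. 26 (1951), 179–183.
3. J. Franke, Yu. I. Manin and Y. Tschinkel, *Rational points of bounded height on Fano varieties*, Invent. Math. 95 (1989), 421–435.
4. D. R. Heath-Brown, *A new form of the circle method, and its application to quadratic forms*, J. reine angew. Math. 481 (1996), 149–206.
5. D. R. Heath-Brown, *The distribution of rational points on conics*, Acta Arith. 209 (2023), 91–128; arXiv:2203.13889.
6. D. R. Heath-Brown and D. Loughran, *Manin's conjecture for quintic del Pezzo surfaces with a conic bundle structure*, arXiv:2506.02829.
7. E. Peyre, *Hauteurs et mesures de Tamagawa sur les variétés de Fano*, Duke Math. J. 79 (1995), 101–218.
8. E. Sofos, *Uniformly counting rational points on conics*, Acta Arith. 166 (2014); arXiv:1305.0374.
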